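% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}

\topmatter

\title
Pure Spaces as Factors of Classifying Spaces
\endtitle

\abstract
Schlessinger has asked which rational homotopy types occur as a
classifying space $B\text{aut}_1(X)$. If $X$ is required to have
finite-dimensional rational homotopy, then even $S^{2n}$ and
${\Bbb C}P^2$ fail to occur. We show that, for pure spaces, every
such obstruction is removed by multiplying with odd spheres. If $Y$
has a finitely generated pure model, then there is a space $X$ with
finite-dimensional rational homotopy for which $B\text{aut}_1(X)$ is
rationally the product of $Y$ and finitely many odd-dimensional
spheres (Theorem 4.3). This applies to all elliptic spaces of
positive Euler characteristic and all simply connected compact
homogeneous spaces, and for these the classifying space is rationally
a finite complex (Corollary 4.4). We close with some questions.
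\endabstract

\endtopmatter

\document

\heading \S 1 --- Introduction
\endheading

We first describe the realization problem that we study. All spaces
are simply connected, rational and of finite type. A space $X$ is
{\it $\pi$-finite\/} if $\pi_*(X)$ is finite-dimensional. We write
$\text{aut}_1(X)$ for the monoid of self-maps of $X$ homotopic to the
identity. The space $B\text{aut}_1(X)$ classifies fibrations with
fibre $X$ over simply connected bases. The following problem is
recorded in \cite{F-H-T, p.519}.

\proclaim{1.1 Problem (Schlessinger)} Which simply connected rational
homotopy types occur as $B\text{aut}_1(X)$?
\endproclaim

Most work on this problem has concerned $\pi$-finite $X$, in which
case $B\text{aut}_1(X)$ is $\pi$-finite too. For finite complexes,
the results have been mainly negative. Lupton and Smith showed that
$S^4$, ${\Bbb C}P^2$, ${\Bbb C}P^3$ and ${\Bbb C}P^4$ are not realized
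by any $\pi$-finite $X$ \cite{L-S$_1$}, \cite{L-S$_2$} (see also
\cite{B-L-X}). Bai, Liu and Zha recently proved the same for every
even-dimensional sphere, and announced that these spheres can be
realized by spaces that are not $\pi$-finite \cite{B-L-Z$_1$}. On the
positive side, $B\text{aut}_1(K({\Bbb Q},2n)) \simeq S^{2n+1}$, and
certain products of two Eilenberg--Mac Lane spaces are realized,
among them $S^{2n+1}\times S^{4n+1}$ for odd $n$ \cite{L-S$_1$}. The
products $K({\Bbb Q},n)\times K({\Bbb Q},n+2)$ are treated in
\cite{B-L-Z$_2$}. To our knowledge, no finite complex with a non-zero
rational homotopy group of even degree has been realized by a
$\pi$-finite space.

In this paper we solve the $\pi$-finite form of Problem 1.1, up to a
factor of odd spheres, for all pure spaces. (The definition of a pure
space is recalled below.)

\proclaim{1.2 Theorem} Let $Y$ be a pure $\pi$-finite space. Then
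there are a $\pi$-finite space $X$ and odd integers
$n_1, \ldots, n_k \geq 3$ such that
$$B\text{aut}_1(X) \simeq Y \times S^{n_1} \times \cdots \times S^{n_k}.$$
\endproclaim

The negative results just quoted show that the spheres cannot be
omitted. We do not determine which spaces are realized without them,
and we do not treat spaces $Y$ that are not pure.

The paper is arranged as follows. The rest of this section recalls
the models that we use and explains the idea of the construction.
Section 2 reduces a pure space to a graded ring, and presents this
ring by bilinear equations. In Section 3 we attach a multigraded
minimal model to a graph whose edges are labelled by vector spaces,
and analyse its derivations of non-zero multidegree (Theorem 3.4). In
Section 4 we choose the graph so that the derivations of multidegree
zero reproduce $Y$, and deduce Theorem 1.2. Section 5 contains some
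questions.

Our reference for rational homotopy theory is \cite{F-H-T}. A
differential graded (DG) algebra $(\Lambda E \otimes \Lambda O, d)$
is {\it pure\/} if $E$ is evenly graded, $O$ is oddly graded,
$dE = 0$ and $dO \subseteq \Lambda E$. We always take $E$ and $O$ to
be finite-dimensional and in degrees $\geq 2$, but we allow $d$ to
have a linear part. We call $\Lambda E/(dO)$ the {\it ring\/} of the
pure algebra. A $\pi$-finite space is pure if it has such a model.
Elliptic spaces of positive Euler characteristic are pure \cite{Ha},
and so are the simply connected homogeneous spaces of compact
connected Lie groups \cite{F-H-T, \S15}.

Let $(\Lambda U, d)$ be the minimal model of a $\pi$-finite space
$X$. A derivation of $\Lambda U$ has {\it degree\/} $j$ if it lowers
degrees by $j$. The derivations form a DG Lie algebra with
differential $\delta\theta = [d, \theta]$. Let ${\frak g}$ be the sub
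DG Lie algebra that consists of the derivations of degree $\geq 2$
and the cycles of degree $1$.

\proclaim{1.3 Theorem \cite{Su, \S11}} The DG Lie algebra
${\frak g}$ is a Quillen model for $B\text{aut}_1(X)$. That is, the
cochain algebra $C^*({\frak g})$ is a Sullivan model for this space.
\endproclaim

\noindent For this formulation, and references for its proof, see
\cite{L-S$_2$, Th.2.2}.

By a {\it test algebra\/} we mean a finitely generated commutative
algebra $A = {\Bbb Q} \oplus A^+$, with $A^+$ in positive even
degrees. We use the standard description of maps out of a cochain
algebra by Maurer--Cartan elements. For a sub DG Lie algebra
${\frak h} \subseteq {\frak g}$, it says that the DG algebra maps
$C^*({\frak h}) \to (A, 0)$ correspond, naturally in $A$, to the
elements
$$\Theta \in \bigoplus_{j} A^{j+1} \otimes {\frak h}_j
\quad\text{such that}\quad (d + \Theta)^2 = 0
\text{ on } A \otimes \Lambda U. \tag 1.4$$

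Our model for $X$ has three stages: polynomial variables, generators
that kill certain quartic polynomials, and generators that kill the
linear syzygies among the quartics. A solution of (1.4) is then a
deformation of the quartics along which these syzygies lift. We choose
the quartics so that, up to a change of variables, such deformations
are parametrized exactly by the ring of $Y$.

The idea of encoding equations by incidences of subspaces comes from
Mn\"ev's universality theorem \cite{Mn} and its use by Vakil
\cite{Va}. Jelisiejew \cite{Je} adjoins variables and relations to a
graded ideal in order to remove unwanted deformations of negative
weight, and our graph serves a similar purpose. The division into
cases by the negative part of a multidegree, in Proposition 3.3, is
familiar from the deformation theory of monomial ideals \cite{A-C}.
Graphs were used by Costoya and Viruel \cite{C-V} to control the
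groups of self-equivalences of minimal models. None of the results of
these papers is needed below.

Vector spaces are over ${\Bbb Q}$, and $|x|$ denotes the degree of
$x$. For a polynomial algebra $S$, we write $S_k$ for the span of the
monomials of length $k$ and $S_{\leq k}$ for the span of those of
length at most $k$. The length of a monomial $\sigma$ is
$\ell(\sigma)$.

\heading \S 2 --- Two Preliminary Results
\endheading

The first result is standard. It says that, up to odd spheres, a pure
space is determined by its ring.

\proclaim{2.1 Lemma} A pure DG algebra with ring ${\Cal O}$ is
quasi-isomorphic to ${\Cal K} \otimes (\Lambda O', 0)$, where $O'$ is
finite-dimensional and oddly graded, and ${\Cal K}$ is a minimal pure
algebra that depends only on the graded algebra ${\Cal O}$. If the
given algebra is minimal, then it is isomorphic to this tensor
product.
\endproclaim

\demo{Proof} Suppose that $b \in O$ and that $db$ has non-zero linear
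part. Then $db$ may be taken as one of the polynomial generators.
Division by the ideal $(b, db)$ is a quasi-isomorphism onto a pure
algebra with the same ring. So we may assume the algebra is minimal.

Choose a homogeneous basis $b_1, \ldots, b_s$ of $O$ such that
$db_1, \ldots, db_m$ generate the ideal $(dO)$ minimally. For
$j > m$, write $db_j = \sum_{i \leq m} h_{ij}\,db_i$ and replace
$b_j$ by the cocycle $b_j - \sum_i h_{ij} b_i$. This gives the
splitting, with
${\Cal K} = \Lambda E \otimes \Lambda(b_1, \ldots, b_m)$.

Finally, $E$ is isomorphic to the space of indecomposables of
${\Cal O}$. Hence an isomorphism between the rings of two minimal pure
algebras lifts to an isomorphism of their polynomial algebras, which
matches the two ideals. Two minimal homogeneous generating sets of an
ideal differ by an invertible matrix. So ${\Cal K}$ is determined by
${\Cal O}$. \hfill$\square$
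\enddemo

We now fix notation for the rest of the paper. Let $Y$ be a
non-contractible pure space, with minimal model
$$\Lambda(a_1, \ldots, a_r) \otimes \Lambda(b_1, \ldots, b_s),
\qquad db_j = \rho_j(a_1, \ldots, a_r),$$
and ring ${\Cal O}_Y$. Choose an integer $K$ with $K \geq |a_i|$ and
$K \geq |b_j| + 1$ for all $i$ and $j$. Form a list
$z_0 = 1, z_1, \ldots, z_n$ that consists of all monomials in the
$a_i$ of degree at most $K$, followed by $s$ copies of $0$. To the
$j$'th copy of $0$ we assign the degree $|b_j| + 1$. Note that
$n \geq 1$.

Choose an even integer $N \geq 6(K+1)$. Let $V$ and $W$ be graded
vector spaces with bases $v_0, \ldots, v_n$ and $w_0, \ldots, w_n$,
where
$$|v_p| = |w_p| = N - |z_p|.$$
Let $P$ be the polynomial algebra on $V \oplus W$, and let
$\Omega = V\cdot W \subseteq P$ be the span of the products
$v_p w_q$. Define $H \subseteq \Omega$ to be the set of elements
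$\sum \omega_{pq} v_p w_q$ such that
$\sum \lambda_{pq}\omega_{pq} = 0$ for every linear relation
$\sum \lambda_{pq} z_p z_q = 0$ that holds in ${\Cal O}_Y$. Since
${\Cal O}_Y$ is graded and connected, $H$ is a graded subspace that
contains $v_0 w_0$.

\proclaim{2.2 Lemma} Let $A$ be a test algebra. Consider elements
$\tilde v = \sum c_p v_p$ and $\tilde w = \sum c'_p w_p$, with
$c_p, c'_p \in A^{|z_p|}$ and $c_0 = c'_0 = 1$. Then
$\tilde v \tilde w \in A \otimes H$ if and only if there is a map of
graded algebras $\chi\colon {\Cal O}_Y \to A$ with
$c_p = c'_p = \chi(z_p)$ for all $p$. Such a map is unique.
\endproclaim

\demo{Proof} We have $\tilde v \tilde w \in A \otimes H$ exactly when
$\sum \lambda_{pq} c_p c'_q = 0$ for every relation
$\sum \lambda_{pq} z_p z_q = 0$ in ${\Cal O}_Y$. This certainly holds
if $\chi$ exists.

Conversely, suppose it holds. The relations $z_p z_0 = z_0 z_p$ give
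$c_p = c'_p$. The relations $z_p z_q = z_m z_0$ among monomials then
show that, for each monomial $z_p$, the element $c_p$ is the
corresponding monomial in the elements assigned to
$a_1, \ldots, a_r$. If $z_p = 0$, then $z_p z_0 = 0$ gives $c_p = 0$.
Each $\rho_j$ is a linear combination of the $z_p z_0$, and so it
vanishes on the elements assigned to the $a_i$. These elements
therefore define $\chi$. It is unique because the $z_p$ generate
${\Cal O}_Y$. \hfill$\square$
\enddemo

\heading \S 3 --- The Minimal Model of a Labelled Graph
\endheading

\proclaim{3.1 Definition} A {\it labelled graph\/} is a finite simple
graph $\Gamma$, with no cycle of length $3$ or $4$, together with a
graded subspace $G_e \subseteq \Omega$ for each edge $e$. The edge $e$
is {\it full\/} if $G_e = \Omega$. We require the following:
\roster
\item If two edges share a vertex, then the label of one contains the
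label of the other.
\item Every vertex lies on at least four full edges, and any two
vertices are joined by a path of full edges.
\item Each of the subspaces $v_p W$ and $V w_p$ occurs as a label.
\endroster
\endproclaim

Fix a labelled graph. Let $S$ be the polynomial algebra over $P$ with
one variable $t_i$, of degree $N$, for each vertex $i$. For an edge
$e = ij$, put $t_e = t_i t_j$. Set
$$F = \bigoplus_e t_e G_e \subseteq S_4,$$
and let $I$ be the ideal of $S$ generated by $F$. For a monomial
$\tau$ in the $t_i$, let $J(\tau)$ be the ideal of $P$ generated by
those $G_e$ for which $t_e$ divides $\tau$. Then, for $h \in P$,
$$\tau h \in I \iff h \in J(\tau).$$
Each $J(\tau)$ is contained in the ideal $(\Omega)$.

We give $S$ a {\it multigrading}, which records the exponent of each
$t_i$, the length in $V$ and the length in $W$. A {\it linear
syzygy\/} is an element of the kernel of the multiplication
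$S_1 \otimes F \to S_5$. Since $\Gamma$ has no triangles, a cubic
monomial in the $t_i$ is divisible by at most two of the $t_e$. Hence
the multihomogeneous linear syzygies are of two kinds:
\roster
\item"(A)" $t_k \otimes t_i t_j g - t_j \otimes t_i t_k g$, where $ij$
and $ik$ are distinct edges and $g \in G_{ij} \cap G_{ik}$.
\item"(B)" $\sum_m l_m \otimes t_e g_m$, where $g_m \in G_e$, the $l_m$
all lie in $V$ or all lie in $W$, and $\sum_m l_m g_m = 0$.
\endroster

Define a minimal model $(\Lambda U, d)$, with
$U = U_0 \oplus U_1 \oplus U_2$, as follows. Take $U_0 = S_1$ and
$dU_0 = 0$, so that $\Lambda U_0 = S$. Let $d$ map $U_1$
isomorphically onto $F$. Let $d$ map $U_2$ isomorphically onto the
space of linear syzygies, regarded as the kernel of
$d\colon S_1 \cdot U_1 \to S_5$. Then $U$ is finite-dimensional, $U_0$
and $U_2$ are evenly graded and $U_1$ is oddly graded. Extend the
multigrading to $\Lambda U$ so that $d$ preserves it. We write
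$X_\Gamma$ for the $\pi$-finite space with this minimal model.

We describe a derivation by its non-zero components on generators.
Among the derivations of positive degree, consider the following
three spaces:
$$\align
{\frak a}&: \quad \xi\colon U_0 \to S_{\leq 1}, \quad
\alpha\colon U_1 \to U_1, \quad \gamma\colon U_2 \to U_2; \\
{\frak b}&: \quad \varphi\colon U_1 \to S_{\leq 4}, \quad
\psi\colon U_2 \to S_{\leq 1}\cdot U_1; \\
{\frak c}&: \quad \kappa\colon U_2 \to S_{\leq 5}.
\endalign$$

\proclaim{3.2 Lemma} The derivations of $\Lambda U$ of positive even
degree form the space ${\frak a} \oplus {\frak c}$, and those of
positive odd degree form the space ${\frak b}$. Furthermore,
$$\delta{\frak a} \subseteq {\frak b}, \quad
\delta({\frak b} \cap {\frak g}) \subseteq {\frak c}, \quad
\delta{\frak c} = 0, \quad
[{\frak b}, {\frak b}] \subseteq {\frak c}, \quad
[{\frak b} \oplus {\frak c}, {\frak c}] = 0.$$
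\endproclaim

\demo{Proof} Give $U_0$, $U_1$ and $U_2$ the weights $1$, $4$ and $5$.
A generator of weight $k$, and hence any monomial of weight $k$, has
degree between $k(N-K-1)$ and $kN$. For $k \leq 5$, the choice of $N$
gives $(k+1)(N-K-1) \geq kN$. So a derivation of positive degree
cannot increase the weight of a generator. This leaves only the
components listed. The remaining assertions follow by evaluating on
generators, since ${\frak b}$ and ${\frak c}$ vanish on $S$ and their
values on generators do not involve $U_2$. \hfill$\square$
\enddemo

The conditions on the graph are designed for the next result.

\proclaim{3.3 Proposition} Let $\varphi\colon F \to S_{\leq 4}$ be a
linear map of multidegree $\mu \neq 0$. Suppose that
$\sum l_m \varphi(f_m) \in I$ for every linear syzygy
$\sum l_m \otimes f_m$. Then there is a derivation $\xi$ of $S$, of
multidegree $\mu$ and with $\xi(S_1) \subseteq S_{\leq 1}$, such that
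$(\varphi - \xi)(F) \subseteq I$.
\endproclaim

\demo{Proof} The restriction to $F$ of any such $\xi$ satisfies the
hypothesis, by the Leibniz rule. So we are free to subtract such
derivations from $\varphi$.

Write the part of $\mu$ that refers to the $t_i$ as a fraction
$\sigma/\nu$ of coprime monomials. Then $\varphi$ vanishes on
$t_e G_e$ unless $\nu$ divides $t_e$, and in that case
$$\varphi(t_e g) = (t_e/\nu)\,\sigma\, h_e(g)$$
for a linear map $h_e\colon G_e \to P$. The values of all the $h_e$
have the same length $k'$ in $V$ and the same length $k''$ in $W$. We
may assume that $\varphi \neq 0$, and then there are three cases.

\smallskip

\noindent{\it Case 1: $\nu = 1$.\/} Here
$\ell(\sigma) + k' + k'' \leq 2$. Since $\mu \neq 0$, one of $k'$ and
$k''$ is zero, and by symmetry we may suppose that $k'' = 0$. So the
$h_e$ take values in ${\Bbb Q}[V]$, which meets $(\Omega)$ trivially.

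Fix a full edge $e$. The syzygies (B) give
$v_{p'} h_e(v_p w_q) = v_p h_e(v_{p'} w_q)$ for all $p$, $p'$ and
$q$. As $\dim V \geq 2$, it follows that
$h_e(v_p w_q) = v_p \lambda_q$ for polynomials $\lambda_q$. Subtract
the derivation $\sum_q \sigma\lambda_q\, \partial/\partial w_q$, whose
coefficients lie in $S_{\leq 1}$. We then have $h_e = 0$.

If $e'$ is a full edge and $e''$ shares a vertex with it, then the
syzygies (A) show that $h_{e''}$ is the restriction of $h_{e'}$. By
condition (2) of Definition 3.1, it follows that $\varphi = 0$.

\smallskip

\noindent{\it Case 2: $\nu = t_i$.\/} Given an edge $ij$, choose a
full edge $jk$ with $k \neq i$. Since $\varphi$ vanishes on
$t_j t_k \Omega$, the syzygies (A) at the vertex $j$ give
$t_k t_j \sigma h_{ij}(g) \in I$. So each $h_{ij}$ takes values in
$(\Omega)$. Hence $k' + k'' \geq 2$ and $\ell(\sigma) \leq 1$.

Thus $\sigma = 1$, or $\sigma = t_m$ with $m \neq i$. In the second
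case $m$ is adjacent to at most one neighbour of $i$, because there
are no cycles of length $4$. So in either case there is a full edge
$e = ij_0$ such that $j_0$ is adjacent to no vertex that occurs in
$\sigma$. Then $J(t_{j_0}\sigma) = 0$. The syzygies (B) now show that
the rational function
$$\lambda = h_e(v_p w_q)/(v_p w_q)$$
is independent of $p$ and $q$. It is a polynomial, since $v_0 w_0$ and
$v_1 w_1$ are coprime. Subtract
$\sigma\lambda\,\partial/\partial t_i$, whose coefficient lies in
$S_{\leq 1}$. We then have $h_e = 0$.

For any other edge $ij$, the syzygies (A) at $i$ give
$h_{ij}(g) \in J(t_{j_0} t_j \sigma)$. The vertex $j_0$ is adjacent
neither to $j$ nor to a vertex that occurs in $\sigma$. So this ideal
equals $J(t_j \sigma)$, and $\varphi(t_i t_j g) \in I$.

\smallskip

\noindent{\it Case 3: $\nu = t_e$ for an edge $e = ij$.\/} Now
$\varphi(t_e g) = \sigma h_e(g)$, and $\varphi$ vanishes on the other
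summands of $F$. There are at least three full edges $ik$ with
$k \neq j$. For each of them, the syzygies (A) give
$h_e(g) \in J(t_k \sigma)$. In particular $k' + k'' \geq 2$, so that
$\ell(\sigma) \leq 2$.

Each vertex that occurs in $\sigma$ differs from $i$, and so is
adjacent to at most one of these vertices $k$. Choose $k$ adjacent to
no vertex that occurs in $\sigma$. Then $J(t_k \sigma) = J(\sigma)$,
and $\varphi(t_e g) \in I$. \hfill$\square$
\enddemo

We use a superscript $\mu$ to indicate the derivations of multidegree
$\mu$. The main result of the section is the following.

\proclaim{3.4 Theorem} For any labelled graph, $\delta$ is injective
on ${\frak a}$. If $\mu \neq 0$, then every cycle in ${\frak b}^\mu$
lies in $\delta{\frak a}^\mu$. Consequently, for $\mu \neq 0$, the
homology of ${\frak g}^\mu$ is represented by elements of
${\frak c}^\mu$.
\endproclaim

\demo{Proof} Let $\eta = (\xi, \alpha, \gamma) \in {\frak a}$. For
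$y \in U_1$ and $x \in U_2$ we have
$$(\delta\eta)(y) = d\alpha(y) - \xi(dy), \qquad
(\delta\eta)(x) = d\gamma(x) - \eta(dx). \tag$*$ $$
Suppose that $\delta\eta = 0$. We may assume that $\eta$ is
homogeneous, of multidegree $\mu$ say. By $(*)$ we have
$\xi(F) \subseteq F$. We show that $\xi = 0$.

If $\mu = 0$, then $\xi$ preserves $V$, $W$ and each line
${\Bbb Q}t_i$. It kills the $t_i$ because it lowers degrees, and so it
preserves every label. By condition (3) of Definition 3.1, it
preserves each line ${\Bbb Q}v_p$ and ${\Bbb Q}w_p$. Hence it is
zero.

Now let $\mu \neq 0$. Every element of $F$ is quadratic in the $t_i$,
linear in $V$ and linear in $W$. If $\xi(F) \neq 0$, it follows that
$\xi$ is a multiple of some $t_m\,\partial/\partial t_i$. This is
impossible, as the $t_i$ all have the same degree. So $\xi(F) = 0$.
Using a full edge, we see that $\xi$ kills the rational functions
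$v_p/v_{p'}$. Hence $v_p$ divides $\xi(v_p)$, which is therefore zero
for degree reasons. Likewise $\xi(w_p) = 0$. Then $\xi(t_i t_j) = 0$
for each full edge $ij$, and the same argument gives $\xi(t_i) = 0$.

Thus $\xi = 0$ in both cases. Since $d$ is injective on $U_1$ and on
$U_2$, the equations $(*)$ give $\alpha = 0$ and then $\gamma = 0$.

Next, let $\theta = (\varphi, \psi) \in {\frak b}^\mu$ be a cycle of
degree $j$, with $\mu \neq 0$. If $x \in U_2$ and
$dx = \sum l_m y_m$, then
$$0 = (\delta\theta)(x) = d\psi(x) + \sum l_m \varphi(y_m).$$
Identify $U_1$ with $F$. As $d\psi(x) \in I$, Proposition 3.3 applies
to $\varphi$. We may replace the derivation $\xi$ that it provides by
its component of degree $j+1$. Since $I \cap S_{\leq 4} = F$, we have
$\varphi = \xi d + d\alpha$ on $U_1$, for some
$\alpha\colon U_1 \to U_1$. Subtract $\delta(-\xi, \alpha, 0)$ from
$\theta$, so that $\varphi = 0$. Then $d\psi(x) = 0$ for all $x$, which
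means that $\psi(x)$ is a linear syzygy. So $\psi = d\gamma$ for some
$\gamma\colon U_2 \to U_2$, and $\theta = \delta(0, 0, \gamma)$.

The last assertion now follows from Lemma 3.2. \hfill$\square$
\enddemo

\heading \S 4 --- Realization of Pure Spaces
\endheading

We now choose the graph. Consider the following indexed family of
graded subspaces of $\Omega$, whose members we call {\it flats}:
$$R_p = v_p W, \qquad C_q = V w_q, \qquad M_{pq} = {\Bbb Q}\,v_p w_q,
\qquad \Omega^m, \qquad H^m, \qquad H,$$
$$R_* = v_0 W, \qquad C_* = V w_0, \qquad M_* = {\Bbb Q}\,v_0 w_0.$$
Here $0 \leq p, q \leq n$, and $\Omega^m$ and $H^m$ run over the
non-zero homogeneous components of $\Omega$ and $H$. Flats with
different names count as different, even when they agree as subspaces.
We single out the following inclusions, and no others:
$$\gathered
M_{pq} \subseteq R_p, \qquad M_{pq} \subseteq C_q, \qquad
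M_{pq} \subseteq \Omega^{|v_p w_q|}, \\
H^m \subseteq \Omega^m, \qquad H^m \subseteq H, \\
M_* \subseteq R_*, \qquad M_* \subseteq C_*, \qquad M_* \subseteq H.
\endgathered \tag$**$ $$
The unstarred flats will turn out to be rigid, while the three starred
ones will move.

Take one vertex for each flat and one for each inclusion in $(**)$.
Join the vertex of an inclusion to the vertices of its two flats, and
label each such edge by the flat at its end. The resulting graph
$\Gamma_0$ is a subdivision of a simple graph, so its cycles have
length at least $6$.

Let $\Delta$ be the incidence graph of points and lines in the
projective plane over ${\Bbb F}_3$. It is connected and $4$-regular,
and its cycles have length at least $6$. To each vertex $i$ of
$\Gamma_0$ attach a separate copy of $\Delta$, by identifying $i$ with
one vertex of the copy. Finally, add one more vertex, and join it to a
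single vertex outside $\Gamma_0$ in each copy. Label all the new edges
by $\Omega$. A cycle through the last vertex must pass through
$\Gamma_0$, and so has length at least $5$. Conditions (1)--(3) of
Definition 3.1 are clear, and we have a labelled graph $\Gamma$. From
now on, ${\frak g}$ is the DG Lie algebra of Theorem 1.3 for
$X_\Gamma$.

We put the odd derivations of multidegree zero into a normal form. For
$\theta = (\varphi, \psi) \in {\frak b}^0$, the component $\varphi$,
viewed as a map on $F$, is given by
$t_e g \mapsto t_e \varphi_e(g)$ for maps
$\varphi_e\colon G_e \to \Omega$ that lower degrees. Also,
$\psi(U_2) \subseteq S_1\cdot U_1$.

Choose a graded complement $G'_e$ of each $G_e$ in $\Omega$. If $G_e$
is spanned by monomials, take the span of the remaining monomials.
Choose a complement $Q$ of $dU_2$ in $S_1\cdot U_1$, homogeneous for
both degree and multidegree. At the vertex of each of the flats $R_p$
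and $C_q$, choose one edge of $\Gamma_0$. We say that $\theta$ is
{\it normal\/} if it satisfies the following conditions:
\roster
\item"(a)" $\varphi_e(G_e) \subseteq G'_e$ for every $e$.
\item"(b)" For the chosen edge $e$ at $R_p$, the element
$\varphi_e(v_p w_0)$ has no component in $V w_0$. For the chosen edge
$e$ at $C_q$, the element $\varphi_e(v_0 w_q)$ has no component in
$v_0 W$.
\item"(c)" $\psi(U_2) \subseteq Q$.
\endroster
Let ${\frak n}$ be the space of normal derivations, and put
${\frak h} = ({\frak n} \cap {\frak g}) \oplus {\frak c}^0$. By Lemma
3.2, this is a sub DG Lie algebra of ${\frak g}$.

\proclaim{4.1 Proposition} The DG algebra $C^*({\frak h})$ is pure,
and $B\text{aut}_1(X_\Gamma)$ has a model
$C^*({\frak h}) \otimes (\Lambda O, 0)$ with $O$ finite-dimensional
and oddly graded. Moreover, $O$ contains linearly independent elements
of degrees $|b_1|, \ldots, |b_s|$.
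\endproclaim

\demo{Proof} The differential and the bracket of ${\frak h}$ take
values in its even part ${\frak c}^0$, which consists of central
cycles. Dually, $C^*({\frak h})$ is pure.

We claim that ${\frak b}^0 = \delta{\frak a}^0 \oplus {\frak n}$. Let
$\eta = (\xi, \alpha, \gamma) \in {\frak a}^0$. Then $\xi$ is given by
degree-lowering endomorphisms of $V$ and $W$, and $\alpha$ by
degree-lowering endomorphisms $\alpha_e$ of the $G_e$. By $(*)$,
adding $\delta\eta$ to $\theta$ changes $\varphi_e$ by
$\alpha_e - \xi|_{G_e}$. Now
$$\xi(v_p w_0) \equiv \xi(v_p) w_0 \pmod{R_p}, \qquad
\xi(v_0 w_q) \equiv v_0 \xi(w_q) \pmod{C_q}.$$
So there is exactly one $\xi$ for which the $G'_e$-components of the
new $\varphi_e$ satisfy (b). There is then exactly one $\alpha$ that
achieves (a), and after that exactly one $\gamma$ that achieves (c).
This proves the claim.

It follows that
${\frak g}^0 = ({\frak a}^0 \oplus \delta{\frak a}^0) \oplus {\frak h}$
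as complexes, and the first summand is acyclic by Theorem 3.4. For
each $\mu \neq 0$, choose a graded complement of the boundaries in
${\frak c}^\mu$, and let ${\frak e}$ be the sum of these complements.
By Theorem 3.4 again, the inclusion
${\frak h} \oplus {\frak e} \to {\frak g}$ is a quasi-isomorphism. By
Lemma 3.2, its source is a sub DG Lie algebra, and is the product of
${\frak h}$ with the abelian, evenly graded Lie algebra ${\frak e}$.
Theorem 1.3 now gives the required model, with $O^{j+1}$ dual to
${\frak e}_j$.

For the last assertion, take two full edges $ij$ and $ik$ and a vertex
$m \notin \{i, j, k\}$. Let $x \in U_2$ correspond to the syzygy (A)
for these edges with $g = v_0 w_0$, so that $|x| = 5N - 2$. Extend $x$
to a homogeneous basis of $U_2$. For each of the $s$ indices $p$ that
label the added copies of $0$, let $\kappa_p$ be the derivation that
sends $x$ to $t_m^4 v_p$ and the other basis elements to zero. It has
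degree $|z_p| - 2$. So the $\kappa_p$ are linearly independent
elements of ${\frak c}$, of degrees $|b_1| - 1, \ldots, |b_s| - 1$.

They have a common multidegree $\mu$, whose $t$-part is
$t_m^4/t_i t_j t_k$. Now ${\frak b}^\mu = 0$. Indeed, $U_1$ has length
$2$ in the $t$'s, which rules out a component $\varphi$, and
$S_{\leq 1}\cdot U_1$ has length at most $3$ in them, which rules out
a component $\psi$. Hence the $\kappa_p$ lie in ${\frak e}$.
\hfill$\square$
\enddemo

\proclaim{4.2 Proposition} The ring of $C^*({\frak h})$ is isomorphic
to ${\Cal O}_Y$.
\endproclaim

\demo{Proof} Let ${\Cal O}$ be this ring, and let $A$ be a test
algebra. Maps of graded algebras ${\Cal O} \to A$ are the same as DG
algebra maps $C^*({\frak h}) \to (A, 0)$. By (1.4), they correspond to
the elements
$$\Theta = (\varphi, \psi) \in \bigoplus_j A^{j+1} \otimes {\frak n}_j$$
for which $D = d + \Theta$ has square zero. (The equation $D^2 = 0$
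forces the component in $A^2 \otimes {\frak n}_1$ to be a cycle, so we
need not impose this separately.) We show that these elements
correspond, naturally in $A$, to the maps ${\Cal O}_Y \to A$. The
result then follows from Yoneda's lemma. Below, Nakayama's lemma is
used in its graded form, for the ideal $A^+$.

Let $\widetilde G_e \subseteq A \otimes \Omega$ be the $A$-submodule
generated by the elements $g + \varphi_e(g)$, for $g \in G_e$. It is a
graded direct summand that reduces to $G_e$ modulo $A^+$. By (a), it
determines $\varphi_e$. The derivation $D$ maps $A \otimes U_1$
isomorphically onto $\bigoplus_e t_e \widetilde G_e$.

\smallskip

\noindent{\it Claim.\/} Given $\varphi$, there is at most one $\psi$
that satisfies (c) and makes $D^2 = 0$. It exists if and only if the
following conditions hold:
\roster
\item"(i)" If $e$ and $e'$ share a vertex and $G_e \subseteq G_{e'}$,
then $\widetilde G_e \subseteq \widetilde G_{e'}$.
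\item"(ii)" For each $e$, every element of the kernel of
$V \otimes G_e \to P$ lifts to the kernel of
$V \otimes \widetilde G_e \to A \otimes P$, and likewise with $W$ in
place of $V$.
\endroster

\noindent{\it Proof of Claim.\/} We always have $D^2 = 0$ on $U_0$ and
$U_1$. On $U_2$, the condition says that each $dx + \psi(x)$ lies in
the kernel $Z$ of
$$D\colon A \otimes S_1\cdot U_1 \to A \otimes S_5.$$
Since $d$ is injective on $Q$, the map $D$ is injective on
$A \otimes Q$, as one sees from the terms of lowest degree in $A$. So
the projection $Z \to A \otimes dU_2$ along $A \otimes Q$ is
injective, and $\psi$ is unique. It exists exactly when this
projection is onto. By Nakayama's lemma, this happens exactly when
every linear syzygy lifts to $Z$.

We test this one multidegree at a time. For the syzygies (B), it is
condition (ii). In the multidegree of a syzygy (A), with edges $e$ and
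$e'$ such that $G_e \subseteq G_{e'}$, the module $Z$ is a copy of
$\widetilde G_e \cap \widetilde G_{e'}$. By Nakayama's lemma, this
maps onto $G_e$ exactly when it is all of $\widetilde G_e$. That is
condition (i). {\it End of Proof of Claim.\/}

\smallskip

Suppose that (i) and (ii) hold. By (i), all the edges of $\Gamma_0$ at
the vertex of a flat $G$ give the same module, which we call
$\widetilde G$. By (i) again, these modules satisfy the inclusions
$(**)$.

Consider $\widetilde R_p$. It has a basis $g_0, \ldots, g_n$ in which
$g_q - v_p w_q$ does not involve $v_p$. Suppose that
$\sum l_q g_q = 0$, with $l_q \in A \otimes W$. The terms that involve
$v_p$ give $\sum l_q w_q = 0$. So the module of these relations among
the $g_q$ is contained in the module of such relations among the
$w_q$. By (ii) and Nakayama's lemma, the two modules are equal. Thus
$w_{q'} g_q = w_q g_{q'}$ for all $q$ and $q'$. Since
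$\dim W \geq 2$, it follows that $g_q = \tilde v_p w_q$ for a single
element $\tilde v_p \in A \otimes V$. Condition (b) now gives
$\tilde v_p = v_p$. Hence $\widetilde R_p = A \otimes R_p$, and in the
same way $\widetilde C_q = A \otimes C_q$.

The same argument applies to the starred flats, except that (b) is not
imposed on them. It gives
$$\widetilde R_* = A\,\tilde v\, W, \qquad
\widetilde C_* = A\, V\, \tilde w,$$
for unique elements $\tilde v$ and $\tilde w$ of the form considered
in Lemma 2.2.

Now we use the inclusions $(**)$ in turn. First,
$\widetilde M_{pq}$ lies in $A \otimes (R_p \cap C_q)$, and so equals
$A \otimes M_{pq}$. Hence $\widetilde\Omega^m$ contains, and so
equals, $A \otimes \Omega^m$. The module $\widetilde H^m$ lies in
$A \otimes \Omega^m$ and is generated in degree $m$, so it equals
$A \otimes H^m$. Therefore $\widetilde H = A \otimes H$. Finally,
$$\widetilde M_* \subseteq \widetilde R_* \cap \widetilde C_*
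= A\,\tilde v \tilde w.$$
So $\widetilde M_* = A\,\tilde v \tilde w$, and the last inclusion of
$(**)$ says that $\tilde v \tilde w \in A \otimes H$. By Lemma 2.2 we
obtain a map $\chi\colon {\Cal O}_Y \to A$. This construction is
natural in $A$. Moreover $\chi$ determines all the $\widetilde G_e$,
and hence $\Theta$.

Conversely, given $\chi$, define $\tilde v$ and $\tilde w$ as in Lemma
2.2. For the edges of $\Gamma_0$ at the three starred flats, define
$\widetilde G_e$ by the formulas above. For all other edges, put
$\widetilde G_e = A \otimes G_e$. This defines a $\varphi$ that
satisfies (a), (b) and (i). Each $\widetilde G_e$ is either
$A \otimes G_e$ or the image of $A \otimes G_e$ under the change of
variables $v_0 \mapsto \tilde v$, $w_0 \mapsto \tilde w$. So (ii)
holds too, and the Claim provides a $\Theta$ that gives rise to
$\chi$. \hfill$\square$
\enddemo

We can now prove Theorem 1.2, in a slightly stronger form.

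\proclaim{4.3 Theorem} Let $Y$ be a pure $\pi$-finite space. Then
there is a $\pi$-finite space $X$ such that $B\text{aut}_1(X)$ is the
product of $Y$ and finitely many odd-dimensional spheres. The space
$X$ may be chosen to have a three-stage minimal model and to be as
highly connected as we please.
\endproclaim

\demo{Proof} If $Y$ is contractible, take $X = K({\Bbb Q}, 2m)$ with
$m$ large. Otherwise take $X = X_\Gamma$. This space is
$(N-K-1)$-connected, and $N$ may be arbitrarily large.

Let ${\Cal K}$ be the algebra that Lemma 2.1 associates to
${\Cal O}_Y$. The minimal model of $Y$ is isomorphic to
${\Cal K} \otimes (\Lambda O', 0)$, where $O'$ is isomorphic to a
graded subspace of $\langle b_1, \ldots, b_s \rangle$. By Proposition
4.2 and Lemma 2.1, the algebra $C^*({\frak h})$ is quasi-isomorphic to
${\Cal K} \otimes (\Lambda O'', 0)$, for some finite-dimensional,
oddly graded $O''$. By Proposition 4.1, we may write
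$O \cong O' \oplus O'''$, and $B\text{aut}_1(X)$ has the model
$$\big({\Cal K} \otimes (\Lambda O', 0)\big) \otimes
\big(\Lambda(O'' \oplus O'''), 0\big).$$
The first factor is a model for $Y$. The second is a model for a
finite product of odd-dimensional spheres. \hfill$\square$
\enddemo

\proclaim{4.4 Corollary} Let $Y$ be an elliptic space of positive
Euler characteristic, or the rationalization of a simply connected
homogeneous space of a compact connected Lie group. Then there is a
$\pi$-finite space $X$ such that $B\text{aut}_1(X)$ has the rational
homotopy type of a finite complex and has $Y$ as a direct factor. In
particular, this holds for $S^{2m}$, ${\Bbb C}P^m$ and
${\Bbb H}P^m$, for every $m \geq 1$.
\endproclaim

\demo{Proof} These spaces are pure and have finite-dimensional
cohomology. \hfill$\square$
\enddemo

\heading \S 5 --- Discussion and Questions
\endheading

\subheading{5.1 The odd spheres}

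Lupton and Smith exclude ${\Bbb C}P^2$ by proving a stronger
statement. If $X$ is $\pi$-finite, and the homotopy of
$B\text{aut}_1(X)$ consists of $\pi_5 = {\Bbb Q}$ and a non-zero
$\pi_2$, then $B\text{aut}_1(X)$ has infinite category
\cite{L-S$_1$, Th.4.1 and its proof}. Corollary 4.4 shows that
homotopy in even degrees does not by itself force infinite category.

More generally, Theorem 4.3 limits the form that an obstruction to
realization can take. Suppose that a property holds for the
classifying space of every $\pi$-finite space, and passes from
$Y \times S^{2m+1}$ to $Y$. Then it holds for every pure space.

Our construction uses a very large number of spheres, and we have made
no attempt to economize. Their presence forces the Euler
characteristic to vanish, which suggests the following question.

\proclaim{Question 1} Is there a non-contractible elliptic space of
positive Euler characteristic that is $B\text{aut}_1(X)$ for a
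$\pi$-finite space $X$?
\endproclaim

\subheading{5.2 Spaces that are not pure}

The direct product in Theorem 4.3 depends on Lemma 3.2. Once the
changes of variables in ${\frak a}$ have been cancelled, all the
remaining even derivations are central. The same feature makes
$C^*({\frak h})$ pure. So a different model for $X$ would be needed to
answer our last question.

\proclaim{Question 2} Is every $\pi$-finite space a direct factor of
$B\text{aut}_1(X)$ for some $\pi$-finite space $X$? If so, can the
other factor be taken to be a product of Eilenberg--Mac Lane spaces?
\endproclaim

\Refs
\widestnumber\key{B-L-Z$_2$}

\ref\key A-C \by K. Altmann and J. A. Christophersen
\paper Cotangent cohomology of Stanley--Reisner rings
\jour Manuscripta Math. \vol 115 \yr 2004 \pages 361--378 \endref

\ref\key B-L-X \by Y. Bai, X. Liu and S. Xie
\paper Some notes on spaces realized as classifying spaces
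\jour Topology Appl. \vol 356 \yr 2024 \finalinfo Paper No. 109030
\endref

\ref\key B-L-Z$_1$ \by Y. Bai, X. Liu and J. Zha
\paper On the rational realization of even-dimensional spheres and
products of Eilenberg--MacLane spaces as classifying spaces
\paperinfo arXiv:2609.04285 \yr 2026 \endref

\ref\key B-L-Z$_2$ \by Y. Bai, X. Liu and J. Zha
\paper A complete classification of the rational realization of
gap-two products of Eilenberg--MacLane spaces as classifying spaces
\paperinfo arXiv:2610.11671 \yr 2026 \endref

\ref\key C-V \by C. Costoya and A. Viruel
\paper Every finite group is the group of self-homotopy equivalences
of an elliptic space
\jour Acta Math. \vol 213 \yr 2014 \pages 49--62 \endref

\ref\key F-H-T \by Y. F\'elix, S. Halperin and J.-C. Thomas
\book Rational Homotopy Theory
\bookinfo Graduate Texts in Mathematics 205
\publ Springer \yr 2001 \endref

\ref\key Ha \by S. Halperin
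\paper Finiteness in the minimal models of Sullivan
\jour Trans. Amer. Math. Soc. \vol 230 \yr 1977 \pages 173--199
\endref

\ref\key Je \by J. Jelisiejew
\paper Pathologies on the Hilbert scheme of points
\jour Invent. Math. \vol 220 \yr 2020 \pages 581--610 \endref

\ref\key L-S$_1$ \by G. Lupton and S. B. Smith
\paper Realizing spaces as classifying spaces
\jour Proc. Amer. Math. Soc. \vol 144 \yr 2016 \pages 3619--3633
\endref

\ref\key L-S$_2$ \by G. Lupton and S. B. Smith
\paper The universal fibration with fibre $X$ in rational homotopy
theory
\jour J. Homotopy Relat. Struct. \vol 15 \yr 2020 \pages 351--368
\endref

\ref\key Mn \by N. E. Mn\"ev
\paper The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties
\inbook Topology and Geometry --- Rohlin Seminar
\bookinfo Lecture Notes in Mathematics 1346
\publ Springer \yr 1988 \pages 527--543 \endref

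\ref\key Su \by D. Sullivan
\paper Infinitesimal computations in topology
\jour Publ. Math. I.H.\'E.S. \vol 47 \yr 1977 \pages 269--331 \endref

\ref\key Va \by R. Vakil
\paper Murphy's law in algebraic geometry: badly-behaved deformation
spaces
\jour Invent. Math. \vol 164 \yr 2006 \pages 569--590 \endref

\endRefs

\enddocument
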